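\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\K}{\mathcal K}
\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}

\title[Infinite projections without pure infiniteness]{Infinite projections
without pure infiniteness: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
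\subjclass[2020]{46L05, 46L08, 46L35}

\begin{document}
\begin{abstract}
Ma and Zheng have shown that a separable, unital, simple, nuclear
$C^*$-algebra with the UCT can fail to be purely infinite even though all
nonzero projections in its stabilization are infinite. We give a short,
direct proof. The example is a corner of an inductive limit of matrix
algebras over one simple Toeplitz--Pimsner algebra carrying a flow. No
earlier example of a simple algebra with both finite and infinite
projections is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A simple $C^*$-algebra is purely infinite if each of its nonzero hereditary
subalgebras has an infinite projection. R\o rdam \cite{Rordam} showed that
one infinite projection is not enough for this: it can coexist with a
nonzero finite projection, even in a simple nuclear algebra. The following
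question of Elliott was left open in \cite[Question~7.7]{Rordam}; see also
\cite[Problem~LXXIV]{STW}.

\begin{question}
Is a unital simple (nuclear) $C^*$-algebra purely infinite as soon as it
has no nonzero finite projection?
\end{question}

Ma and Zheng \cite{MZ} recently showed that the answer is no. The purpose
of this paper is to give a simpler proof of their theorem.

\begin{maintheorem}[Ma--Zheng]\label{main}
There is a separable, unital, simple, nuclear $C^*$-algebra $A$ in the UCT
class with the following properties: all nonzero projections in
$A\otimes\K$ are infinite, and some nonzero hereditary subalgebra of $A$ is
projectionless. Hence $A$ is not purely infinite.
\end{maintheorem}

We build a simple algebra $B$ with a flow $\alpha$, a properly infinite
projection $e\in B$ and a nonzero $c\in M_2(B)_+$ such that
\begin{equation}\label{goal}
 e\not\precsim c\oplus\alpha_1(c)\oplus\dots\oplus\alpha_{N-1}(c)
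 \qquad\text{for all }N\ge1.
\end{equation}
We then take the inductive limit along the maps
$b\mapsto\diag(b,\alpha_{2^n}(b))$. A flow preserves the equivalence class
of a projection, so each nonzero projection is doubled at every step. It
eventually dominates $e$ and is then infinite. By \eqref{goal}, the image
of $c$ never dominates $e$, so its hereditary subalgebra is projectionless.

The use of diagonal maps whose entries are homotopic to the identity, in
order to enlarge projections while keeping one positive element small, is
the idea of \cite{MZ}, where maps of this form are traced to \cite{KK1}.
The proof in \cite{MZ} starts from intermediate results in Suzuki's
equivariant version \cite{Suzuki} of R\o rdam's crossed product. It passes
through a perturbed free group action, an endomorphism made from a Cuntz
pair, and a mapping torus. The torus is not simple, so its full elements
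must be analyzed and the shifts chosen to make the limit simple. Our
building block is already simple and already has a flow, which removes all
of these steps. We also avoid the crossed product itself, together with its
ideal analysis and outerness argument. Beyond standard facts, we quote only
that a Toeplitz--Pimsner algebra inherits nuclearity and its $KK$-class from
its coefficient algebra.

The ingredients of $B$ have the following sources. The maps and line
bundles on a product of spheres, and the Euler class argument, are those of
R\o rdam \cite[Sections~3--5]{Rordam}, who built on Villadsen
\cite{Villadsen}; indexing the spheres by words reduces the combinatorics
to a short induction. Suzuki \cite{Suzuki} added a discrete group as a
coordinate of the base space and let it act by translation, and we do this
with $\rr$. The projection $e$ comes from a scaling element in the sense of
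Blackadar and Cuntz \cite{BC}, as in the study of crossed products of Cuntz
algebras by quasi-free actions \cite{KK2,KatsuraAF}. The simplicity proof
is modelled on Cuntz's for $\mathcal O_\infty$ \cite{Cuntz}. For general
simplicity results on Pimsner algebras see \cite{Kumjian,MS}; the latter
paper also relates these algebras to crossed products of the kind used in
\cite{Rordam,Suzuki}.

\subsection*{Outline of the paper}
Section~\ref{sec:preliminaries} lists the facts we quote.
Section~\ref{sec:block} constructs $B$, $\alpha$ and $e$.
Section~\ref{sec:limit} forms the limit and treats its projections.
Section~\ref{sec:hereditary} proves \eqref{goal} and deduces
Theorem~\ref{main}.

\section{Preliminaries}\label{sec:preliminaries}

Ideals are closed and two-sided, and $\K$ is the algebra of compact
operators on $\ell^2(\N)$. A flow is a point-norm continuous action of
$\rr$; it acts on matrices entrywise. For a positive element $a$ of a
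$C^*$-algebra $D$, put $\Her_D(a)=\overline{aDa}$. For positive matrices
$a,b$ over $D$, we write $a\precsim b$ if $y_n^*by_n\to a$ for some
rectangular matrices $y_n$ over $D$. On projections this is Murray--von
Neumann subequivalence. A nonzero projection $p$ is properly infinite if
$p\oplus p\precsim p$, and it is then infinite. We use the following
standard facts.

\begin{enumerate}
\item[(F1)] If $b\in\Her_D(a)_+$, then $b\precsim a$. If $a,b\in D_+$ and
$ab=0$, then $a\oplus b\precsim a+b$. For $y\in D$, polar decomposition
gives $\Her_D(yy^*)\cong\Her_D(y^*y)$.
\item[(F2)] If $D$ is simple and $p,p'$ are projections in matrix algebras
over $D$ with $p\ne0$, then $p'\precsim p^{\oplus r}$ for some $r$. In
particular, $p'\precsim p$ if $p$ is properly infinite.
\item[(F3)] A projection in the closure of an increasing union of
$C^*$-algebras is equivalent to a projection in one of them. Homotopic
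projections are equivalent.
\item[(F4)] Among separable nuclear $C^*$-algebras, the UCT holds for the
commutative ones and is preserved by $KK$-equivalence, stable isomorphism
and sequential inductive limits \cite{RS}. A full corner of a separable
$C^*$-algebra is stably isomorphic to it \cite{Brown}.
\end{enumerate}

Let $C$ be a separable $C^*$-algebra, and let $E$ be a full, countably
generated Hilbert $C$-module with an injective nondegenerate left action of
$C$ by adjointable operators. The Fock module is
$\CF=\bigoplus_{n\ge0}E^{\otimes n}$, where $E^{\otimes0}=C$. Each
$\xi\in E^{\otimes n}$ defines an operator $T_\xi\eta=\xi\otimes\eta$ on
$\CF$, and these operators generate the Toeplitz--Pimsner algebra $\CT_E$.
We identify $f\in C$ with $T_f$. Then $T_\xi^*T_\eta=\langle\xi,\eta\rangle$
for $\xi,\eta$ of the same degree, and the products $T_\xi T_\eta^*$, with
$\xi,\eta$ of arbitrary degrees, span a dense subspace of $\CT_E$; see
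\cite[Section~4.6]{BO}.

\begin{theorem}[{\cite[Theorem~4.4]{Pimsner}, \cite[Theorem~7.2]{Katsura}}]
\label{pimsner}
The inclusion $C\subset\CT_E$ is a $KK$-equivalence. If $C$ is nuclear, so
is $\CT_E$.
\end{theorem}

\section{Construction of the building block}\label{sec:block}

Let $W$ be the countable set of finite words in the alphabet $\N$,
including the empty word $\varnothing$. Put
\[
 Z=(S^2)^W,\qquad X=\rr\times Z,\qquad C=C_0(X).
\]
As $Z$ is compact, we may regard $C_0(\rr)$ as a subalgebra of $C$. Let
$\zeta\subset S^2\times\mathbb C^2$ be the Hopf line bundle, and let
$\zeta_w$ be its pullback to $X$ under $(t,z)\mapsto z_w$.

Fix a countable dense set $Z_0\subset Z$. Let $(r_j,a_j,I_j)_{j\in\N}$
enumerate all triples consisting of a rational number, a point of $Z_0$ and
a finite, possibly empty, subset of $W$. For each letter $j$ define a map
$\lambda_j:X\to X$ and a Hermitian line bundle $L_j$ over $X$ by
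\begin{equation}\label{data}
 \lambda_j(t,z)=(t+r_j,z'),\quad
 z'_w=\begin{cases}(a_j)_w,&w\in I_j,\\ z_{wj},&w\notin I_j,\end{cases}
 \qquad
 L_j=\bigotimes_{w\in I_j}\zeta_{wj}.
\end{equation}
For every $x\in X$ and every nonempty open set $U\subset X$,
\begin{equation}\label{dense}
 \lambda_j(x)\in U\quad\text{for infinitely many }j.
\end{equation}
Indeed, $U$ contains a set $U_0\times\{z:z|_I=a|_I\}$, where $U_0$ is a
nonempty open interval, $a\in Z_0$ and $I$ is finite, and infinitely many
rational translations move the first coordinate of $x$ into $U_0$.

Extend \eqref{data} to words. Let $\lambda_\varnothing=\id$, let
$L_\varnothing$ be trivial, and set
\[
 \lambda_{wj}=\lambda_w\circ\lambda_j,\qquad
 L_{wj}=\lambda_j^*L_w\otimes L_j.
\]
Then $\lambda_{vw}=\lambda_v\circ\lambda_w$ and
$L_{vw}=\lambda_w^*L_v\otimes L_w$ for all $v,w\in W$. Let $E_w$ be the
Hilbert $C$-module of continuous sections of $L_w$ vanishing at infinity,
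with the left action $f\cdot\xi=(f\circ\lambda_w)\xi$. The map
\[
 E_v\otimes_CE_w\longrightarrow E_{vw},\qquad
 \xi\otimes\eta\longmapsto(\xi\circ\lambda_w)\otimes\eta,
\]
preserves inner products and both actions. It is onto, because its range is
a closed submodule whose sections have no common zero.

The module $E=\bigoplus_{j\in\N}E_j$ is full and countably generated. Its
left action is nondegenerate, and injective by \eqref{dense}. We define
\[
 B=\CT_E,\qquad\text{acting on}\qquad\CF=\bigoplus_{w\in W}E_w.
\]
By Theorem~\ref{pimsner} and (F4), the separable algebra $B$ is nuclear and
satisfies the UCT.

Each $L_w$ is pulled back from $Z$, so the formula
$(\tau_s\xi)(t,z)=\xi(t-s,z)$ defines a group of linear isometries of $\CF$
with $\langle\tau_s\xi,\tau_s\eta\rangle=\tau_s\langle\xi,\eta\rangle$.
Conjugation by $\tau_s$ therefore preserves adjoints. Since the maps
$\lambda_w$ commute with translation in $t$, it sends $T_\xi$ to
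$T_{\tau_s\xi}$, which is norm continuous in $s$. Thus
\[
 \alpha_s(T_\xi)=T_{\tau_s\xi}
\]
defines a flow on $B$ that acts on $C$ by translation.

\begin{lemma}\label{simple}
The algebra $B$ is simple.
\end{lemma}
\begin{proof}
Let $\xi\in E_v$ and $\eta\in E_w$. The compression of $T_\xi T_\eta^*$ to
the summand $E_\varnothing=C$ is zero unless $v=w=\varnothing$. Hence
compression defines a contraction $\Phi:B\to C$ that is the identity on
$C$. It satisfies $\Phi(T_\xi^*bT_\eta)=\langle\xi,b\eta\rangle$, and if
$b\ne0$ this is nonzero for some such $\xi,\eta$.

A nonzero ideal $J$ of $B$ therefore contains an element $b$ with
$\|\Phi(b)\|=2$. Choose
\[
 b_0=f+\sum_{k=1}^mT_{\xi_k}T_{\eta_k}^*
 \qquad\text{with}\qquad\|b-b_0\|<1,
\]
where $f\in C$, $\xi_k\in E_{v_k}$, $\eta_k\in E_{w_k}$, and $v_k,w_k$ are
not both empty. Since $f=\Phi(b_0)$, we have $\|f\|>1$.

Fix $x\in X$. By \eqref{dense} there is a letter $j$ that occurs in none of
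the words $v_k,w_k$ and satisfies $|f(\lambda_j(x))|>1$. Take
$\theta\in E_j$ with $\|\theta\|=|\theta(x)|=1$. The range of $T_\theta$
lies in the summands of $\CF$ indexed by words beginning with $j$. So for
each $k$, either $T_\theta^*T_{\xi_k}=0$ or $T_{\eta_k}^*T_\theta=0$. Hence
\[
 T_\theta^*b_0T_\theta=|\theta|^2\,(f\circ\lambda_j)\in C.
\]
This function has modulus greater than $1$ at $x$, and its distance from
$J$ is less than $1$. Its distance from $C\cap J$ is the same, because the
embedding $C/(C\cap J)\to B/J$ is isometric. So some element of $C\cap J$
is nonzero at $x$. As $x$ was arbitrary, $C\subset J$. Finally, $J=B$
because $T_\xi u=T_{\xi u}$ tends to $T_\xi$ as $u$ runs through an
approximate unit of $C$.
\end{proof}

Fix a continuous function $g:\rr\to[0,1]$ that equals $1$ on $[-4,4]$ and
vanishes outside $[-5,5]$.

\begin{lemma}\label{projection}
There is a properly infinite projection $e\in B$ with $g\precsim e$.
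\end{lemma}
\begin{proof}
Write $g=g_+^2+g_-^2$, where $g_+$ and $g_-$ are nonnegative continuous
functions supported in $[-1,5]$ and $[-5,1]$ respectively. For each integer
$r$ choose a letter $j(r)$ with $r_{j(r)}=r$ and $I_{j(r)}$ empty, so that
$L_{j(r)}$ is trivial. For $i=1,2,3$, let $\xi_i\in E$ have the component
$g_+$ in $E_{j(-i)}$, the component $g_-$ in $E_{j(i)}$, and no others. Put
$S_i=T_{\xi_i}$. The six letters are distinct, and the intervals $[-1,5]-i$
and $[-5,1]+i$ lie in $[-4,4]$. Therefore
\[
 S_i^*S_k=\delta_{ik}\,g,\qquad gS_i=S_i.
\]
In particular, $S_i\in\Her_B(g)$ and $(1-g)^{1/2}S_i=0$. The element
$V=S_1+(1-g)^{1/2}$ of the unitization of $B$ thus satisfies
\[
 V^*V=1,\qquad V^*S_2=V^*S_3=0,\qquad V-1\in\Her_B(g).
\]
So $e=1-VV^*$ is a projection in $\Her_B(g)$, and
$S_i^*eS_k=\delta_{ik}\,g$ for $i,k\in\{2,3\}$. These two facts give
$e\oplus e\precsim g\oplus g\precsim e$, and $e\ne0$ because $g\ne0$.
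\end{proof}

\section{The inductive limit}\label{sec:limit}

For $n\ge0$ put $D_n=M_{2^{n+1}}(B)$, and let $D$ be the limit of the
embeddings
\[
 D_n\longrightarrow D_{n+1},\qquad b\longmapsto\diag(b,\alpha_{2^n}(b)).
\]
Each $D_n$ is separable, simple and nuclear and satisfies the UCT, so the
same is true of $D$. For $m\ge n$ we write $\varphi_{m,n}$ for the composite
map $D_n\to D_m$ and for its matrix amplifications. By induction,
\begin{equation}\label{composite}
 \varphi_{m,0}(b)=b\oplus\alpha_1(b)\oplus\dots\oplus\alpha_{2^m-1}(b),
 \qquad b\in D_0=M_2(B).
\end{equation}

\begin{proposition}\label{allproj}
If $p$ is a nonzero projection in a matrix algebra over $D_n$, then
$e\precsim\varphi_{m,n}(p)$, as matrices over $B$, for all large $m$. All
nonzero projections in $D\otimes\K$ are properly infinite.
\end{proposition}
\begin{proof}
Up to a permutation of coordinates, $p_m=\varphi_{m,n}(p)$ is a direct sum
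of $2^{m-n}$ projections of the form $\alpha_s(p)$. Each of these is
homotopic to $p$, so $p_m$ is equivalent to $p^{\oplus2^{m-n}}$. By (F2),
for large $m$ we have
\[
 p_m\oplus p_m\precsim e\precsim p_m.
\]
This proves the first assertion and shows that the image of $p$ in
$D\otimes\K$ is properly infinite. By (F3), every nonzero projection in
$D\otimes\K$ is equivalent to such an image.
\end{proof}

\section{A projectionless hereditary subalgebra}\label{sec:hereditary}

For $x\in X$ let $q(x)\in M_2(\mathbb C)$ be the projection onto the fiber
of $\zeta_\varnothing$ at $x$. If $h\in C_0(\rr)_+$, then $hq$ is a positive
element of $M_2(C)\subset M_2(B)$. The summand $E_w\oplus E_w$ of
$\CF\oplus\CF$ consists of sections of $\mathbb C^2\otimes L_w$, and $hq$
acts on it by the matrix function $(hq)\circ\lambda_w$. Its range there
consists of sections of the line subbundle
\[
 R_w=\lambda_w^*\zeta_\varnothing\otimes L_w.
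\]

\begin{lemma}\label{euler}
Let $\eta_w$ be a continuous section of $R_w$ for each $w\in W$. Then the
sections $\eta_w$ have a common zero in $\{0\}\times Z$.
\end{lemma}
\begin{proof}
We first show that $R_w$ is isomorphic to a finite tensor product of
bundles $\zeta_u$ in which $\zeta_w$ occurs. This is clear for the empty
word. For the induction step, note that $R_{wj}=\lambda_j^*R_w\otimes L_j$.
By \eqref{data}, $\lambda_j^*\zeta_u$ is $\zeta_{uj}$ if $u\notin I_j$ and
is trivial otherwise. So the factor $\zeta_{wj}$ is supplied by
$\lambda_j^*R_w$ if $w\notin I_j$, and by $L_j$ if $w\in I_j$.

Since $Z$ is compact, it suffices to find a common zero of
$(\eta_w)_{w\in G}$ for each nonempty finite set $G\subset W$. Fixing the
coordinates outside $G$ gives a copy $Y$ of $(S^2)^G$ in $\{0\}\times Z$.
The bundles $\zeta_u$ with $u\notin G$ are trivial on $Y$. The classes
$\gamma_u=c_1(\zeta_u|_Y)$ with $u\in G$ have square zero, and their product
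generates $H^{2|G|}(Y;\Z)\cong\Z$. For $w\in G$, the first paragraph gives
$c_1(R_w|_Y)=\sum_{u\in G}n_{w,u}\gamma_u$ with $n_{w,u}\ge0$ and
$n_{w,w}\ge1$. The Euler class of $\bigoplus_{w\in G}R_w|_Y$ is therefore
\[
 \prod_{w\in G}c_1(R_w|_Y)
 =\Bigl(\sum_{\sigma\in\operatorname{Sym}(G)}\,
   \prod_{w\in G}n_{w,\sigma(w)}\Bigr)\prod_{u\in G}\gamma_u\ne0.
\]
Every section of a bundle with nonzero Euler class has a zero
\cite[Section~9]{MilnorStasheff}.
\end{proof}

Choose a nonzero $h\in C_0(\rr)_+$ supported in $[0,1]$, and set
$c=hq\in D_0$.

\begin{proposition}\label{her}
The element $c$ satisfies \eqref{goal}, and $\Her_D(c)$ is projectionless.
\end{proposition}
\begin{proof}
Suppose that \eqref{goal} fails for some $N$. The elements
$\alpha_k(c)=h(\,\cdot-k)q$ with $0\le k<N$ are mutually orthogonal, and
their sum is $h'q$ for some $h'\in C_0(\rr)_+$. By Lemma~\ref{projection}
and (F1), $g\precsim e\precsim h'q$. Choose a column $y\in M_{2,1}(B)$ with
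$\|y^*(h'q)y-g\|<1$. Let $\omega\in E_\varnothing$ be the function $g$,
regarded as a vector of norm one, and put
\[
 \eta=(\sqrt{h'}\,q)\,y\,\omega\in\CF\oplus\CF.
\]
Its components $\eta_w$ are sections of the bundles $R_w$, and
\[
 \Bigl\|\sum_{w\in W}|\eta_w|^2-g^3\Bigr\|
 =\bigl\|\langle\omega,(y^*(h'q)y-g)\omega\rangle\bigr\|<1.
\]
Since $g(0)=1$, the sections $\eta_w$ have no common zero in
$\{0\}\times Z$. This contradicts Lemma~\ref{euler} and proves
\eqref{goal}.

The algebra $\Her_D(c)$ is the closure of the increasing union of the
algebras $H_n=\Her_{D_n}(\varphi_{n,0}(c))$. If it had a nonzero
projection, then by (F3) there would be a nonzero projection $p$ in some
$H_n$. As $\varphi_{m,n}(p)\in H_m$, Proposition~\ref{allproj} and (F1)
would give
\[
 e\precsim\varphi_{m,n}(p)\precsim\varphi_{m,0}(c)
\]
as matrices over $B$, for large $m$. By \eqref{composite}, this contradicts
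\eqref{goal}.
\end{proof}

It remains to pass to a unital corner.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in D$ be the image of $e\oplus0\in D_0$, and put $A=pDp$. This is a
full corner of $D$, so it is separable, unital, simple and nuclear, and it
satisfies the UCT by (F4). Since $A\otimes\K$ is hereditary in
$D\otimes\K$, Proposition~\ref{allproj} shows that its nonzero projections
are all infinite.

As $D$ is simple, there is a nonzero element $y\in pDc$. Then
$\Her_D(yy^*)$ is a nonzero hereditary subalgebra of $A$. By (F1) it is
isomorphic to $\Her_D(y^*y)\subset\Her_D(c)$, so it is projectionless by
Proposition~\ref{her}. Hence $A$ is not purely infinite.
\end{proof}

\end{document}
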